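\documentclass[letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\PPF}{PPF}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Var}{Var}

\title[Digraphs of Parking Functions and Mappings]{On the Digraphs of Parking Functions and Mappings: A Sharp Equivalence of Ensembles}
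\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{parking function, random mapping, digraph, equivalence of ensembles, total variation distance}

\begin{document}

\begin{abstract}
Buchanan, Burghart, Wagner, and Yin counted parking functions by cycle type and deduced that the cycle length of a random connected parking function has the same limit law as that of a random connected mapping. We extend this equivalence of ensembles to the entire digraph and determine where it ends. The unlabelled digraphs are at total variation distance $(1+o(1))\sqrt{(e-2)/(2\pi n)}$, with or without conditioning on connectedness. Suppose that we also reveal the labels on a set $A$ of vertices, chosen after inspecting the digraph. Then the distance tends to zero if and only if $\sum_{v\in A}(d_v-1)^2=o(n/\log n)$ in probability, where $d_v$ is the in-degree of $v$. We find the limiting distance throughout the critical window.
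\end{abstract}

\maketitle

\section{Introduction}

Write $[n]=\{1,\dots,n\}$, where $n\geq2$. This paper compares the following objects.
\begin{itemize}
\item The set $\cF_n$ consists of the $n^n$ \emph{mappings} $f\colon[n]\to[n]$. It contains the set $S_n$ of permutations. The \emph{digraph} $G_f$ has an edge $i\to f(i)$ for each $i\in[n]$.
\item A mapping is a \emph{parking function} if, for each $t\in[n]$, at least $t$ of its entries are at most $t$. These form a set $\PF_n$ of size $(n+1)^{n-1}$.
\item A parking function is \emph{prime} if, for each $t\in[n-1]$, at least $t+1$ of its entries are at most $t$. These form a set $\PPF_n$ of size $(n-1)^{n-1}$.
\end{itemize}
Renaming the vertices of a digraph preserves $\cF_n$, but not the other two sets. We ask how much of the digraph one must see in order to detect the parking condition.

Diaconis and Hicks \cite{DH} raised the problem of comparing the digraphs of random parking functions and random mappings. Cycles were subsequently treated by Paguyo \cite{Pag}, Rubey and Yin \cite{RY}, and Paguyo and Yin \cite{PY}. Our starting point is the paper of Buchanan, Burghart, Wagner, and Yin \cite{BBWY}. They count parking functions of each cycle type (their Theorem 19; see also \cite{PY}) and deduce that the cycle length in the connected case has the same limit law as for mappings (their Theorem 32).

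Section \ref{sec:map} collects facts about mappings. Sections \ref{sec:pf} and \ref{sec:ppf} refine the enumeration by cycle type to an enumeration by isomorphism type. Section \ref{sec:aa} contains the asymptotic results. In particular, Theorem \ref{thm:unlabelled} gives the equivalence of ensembles for all statistics of the unlabelled digraph at once, at the exact rate.

Our main result is Theorem \ref{thm:main}. An observer sees the unlabelled digraph, selects any set $A$ of vertices, and is told their labels. Let $d_v$ be the in-degree of $v$. If
\[
\frac{\log n}{n}\sum_{v\in A}(d_v-1)^2\longrightarrow\lambda\in[0,\infty]
\]
in probability, then the total variation distance between the observations for parking functions and for mappings tends to
\[
\Psi(\lambda)=\IP\bigl(|N(0,1)|\leq\sqrt{\lambda/\pi}\bigr).
\]
This remains true after conditioning on connectedness, or on any other property of the unlabelled digraph of probability at least $n^{-c}$. The scale $n/\log n$ and the function $\Psi$ first appeared in Kortchemski's work \cite{Kor} on the first coordinates of a parking function, which we discuss in Section \ref{sec:aa}.

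\section{Mappings}\label{sec:map}

Let $g\in\cF_n$ and put $x_v=d_v-1$ for each vertex $v$ of $G_g$. We call $v$ a \emph{leaf} if $x_v=-1$ and a \emph{branch vertex} if $x_v\geq1$. Their numbers are denoted by $\ell=\ell(g)$ and $b=b(g)$. For a set $B$ of vertices, let
\[
x(B)=\sum_{v\in B}x_v,\qquad W(B)=W_g(B)=\sum_{v\in B}x_v^2.
\]
Since $x([n])=0$, we have $\ell=\sum_v\max(x_v,0)\geq b$.

A \emph{labelling} $\rho\in S_n$ turns $g$ into $g^\rho=\rho\circ g\circ\rho^{-1}$. Each mapping with digraph isomorphic to $G_g$ arises from exactly $|\Aut G_g|$ labellings. A \emph{class} is a nonempty subset of $\cF_n$ closed under $g\mapsto g^\rho$. We identify $\rho$ with the ordering $v_1,\dots,v_n$ given by $v_t=\rho^{-1}(t)$, and put $X_t=x_{v_1}+\dots+x_{v_t}$. Exactly $t+X_t$ entries of $g^\rho$ are at most $t$. Hence
\begin{equation}\label{eq:walk}
\begin{aligned}
g^\rho\in\PF_n&\iff X_t\geq0\text{ for }1\leq t<n,\\
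g^\rho\in\PPF_n&\iff X_t\geq1\text{ for }1\leq t<n.
\end{aligned}
\end{equation}

\begin{lemma}\label{lm:cycle}
Consider a finite sequence of integers, and let $h\geq1$.
\begin{enumerate}
\item[(a)] If its terms are at least $-1$ and sum to $-h$, then exactly $h$ of its rotations have all proper partial sums greater than $-h$.
\item[(b)] If its terms sum to $h$, then at most $h$ of its rotations have all partial sums positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the cycle lemma \cite{DM}. In (b), the starting points of these rotations cut the circle into arcs, each with sum at least $1$.
\end{proof}

Call an event \emph{negligible} if its probability is $O(n^{-c})$ for every $c$.

\begin{lemma}\label{lm:typical}
Outside a negligible event, a uniform $g\in\cF_n$ has at most $n^{2/3}$ cyclic points, all its in-degrees are at most $\log n$, and $\ell$, $b$, $W([n])$ are within $n^{2/3}$ of $n/e$, $(1-2/e)n$, $n$, respectively.
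\end{lemma}

\begin{proof}
The probability of at least $k$ cyclic points is $\prod_{i<k}(1-i/n)\leq e^{-k(k-1)/(2n)}$, and $\IP(d_v\geq j)\leq1/j!$. The variables $\ell$, $b$, and $\sum_v\min(x_v^2,\log^2n)$ have the stated means up to $O(1)$. They change by $O(\log^2n)$ when one entry of $g$ is changed, so the bounded differences inequality \cite{McD} applies.
\end{proof}

\section{Parking functions}\label{sec:pf}

\begin{theorem}\label{thm:pf}
Let $G$ be the digraph of a mapping in $\cF_n$, with $\ell$ leaves. Exactly $n!/(\ell+1)$ labellings of $G$ give a parking function. Thus the number of parking functions with digraph isomorphic to $G$ is
\[
\frac{n!}{(\ell+1)\,|\Aut G|}.
\]
\end{theorem}

\begin{remark}
The count of labellings is equivalent to Kreweras's enumeration of noncrossing partitions by block sizes \cite{Kre}. Its use here is as a likelihood ratio between random digraphs.
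\end{remark}

\begin{lemma}\label{lm:ballot}
Let $B$ be a set of vertices and let $s\geq0$.
\begin{enumerate}
\item[(a)] If $x(B)=-s$ and $B$ contains $L$ leaves, then the proportion of orderings of $B$ with all partial sums at least $-s$ is $(s+1)/(L+1)$.
\item[(b)] If $x(B)=s$ and $B$ contains $q$ branch vertices, then the proportion of orderings of $B$ with all partial sums nonnegative is at most $(s+1)/(q+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Adjoin a new leaf. By Lemma \ref{lm:cycle}(a), exactly $(s+1)|B|!$ orderings of the enlarged set first reach $-s-1$ at the last step. Each ends in a leaf. By symmetry, a proportion $1/(L+1)$ end in the new one.

(b) Let $N$ be the number of these orderings, and adjoin a vertex $u$ with $x_u=1$. By Lemma \ref{lm:cycle}(b), at most $(s+1)|B|!$ orderings of the enlarged set have positive partial sums. Exactly $N$ of them begin with $u$. Exchanging this initial $u$ with a branch vertex $v$ lowers no partial sum, so at least $N$ begin with $v$. Hence $(q+1)N\leq(s+1)|B|!$.
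\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pf}]
Use \eqref{eq:walk} and Lemma \ref{lm:ballot}(a) with $B=[n]$ and $s=0$.
\end{proof}

\begin{example}
For $n=3$, two digraphs have a single cyclic point. One is a path leading to a loop, with $\ell=1$ and $|\Aut G|=1$. The other has two leaves attached to a loop, with $\ell=2$ and $|\Aut G|=2$. The four parking functions of this cycle type therefore split as $3+1$.
\end{example}

\section{Prime parking functions}\label{sec:ppf}

\begin{theorem}\label{thm:ppf}
For $G$ as in Theorem \ref{thm:pf}, exactly $\ell\,(n-2)!$ labellings give a prime parking function. Thus the number of prime parking functions with digraph isomorphic to $G$ is $\ell\,(n-2)!/|\Aut G|$.
\end{theorem}

\begin{proof}
Suppose that $v_1,\dots,v_t$ have been chosen with $X_1,\dots,X_t\geq1$, where $1\leq t<n$. By Lemma \ref{lm:cycle}(a), a proportion $X_t/(n-t)$ of the completions are prime. Taking $t=1$, each branch vertex $v$ begins $x_v(n-2)!$ prime labellings. Now sum over $v$.
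\end{proof}

\section{Asymptotic analysis}\label{sec:aa}

A uniform mapping is connected with probability asymptotic to $\sqrt{\pi/(2n)}$, by Katz \cite{Katz}. Given this event, its cycle length divided by $\sqrt n$ converges in law to $|N(0,1)|$, by R\'enyi \cite{Ren}. Both statements were extended to $\PF_n$ and $\PPF_n$ in \cite[Section 6.1]{BBWY}. Without conditioning, limit laws for short cycles, cyclic points, and the number of cycles were obtained in \cite{Pag,PY}. Theorems \ref{thm:unlabelled} and \ref{thm:main} transfer all these statements directly from mappings.

The closest earlier work involving labels concerns the first $k$ entries of a uniform parking function. Improving on \cite{DH,Bel}, Kortchemski \cite{Kor} used Lorentzian polynomials to prove that their total variation distance from independent uniform variables tends to $\Psi(\lambda)$ when $k\log n/n\to\lambda$. At that threshold one sees $o(n)$ edges, whose tails are fixed in advance. Here one sees all $n$ edges up to isomorphism, and the labelled set may depend on them. We therefore work conditionally on the digraph, and find that the transition is governed by $W(A)$ rather than by $|A|$.

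\subsection{Unlabelled digraphs}

Given a class $\cK$, let $f$, $p$, and $p'$ be uniform on $\cK$, $\cK\cap\PF_n$, and $\cK\cap\PPF_n$. Write $[f]$ for the isomorphism type of $G_f$, and put
\[
\delta(\cK)=\TV([p],[f]),\qquad \delta'(\cK)=\TV([p'],[f]),
\]
where $\TV$ is the total variation distance between the laws.

\begin{theorem}\label{thm:unlabelled}
\textup{(a)} If $\cK$ consists of all mappings, or of all connected mappings, then
\[
\delta(\cK)\sim\delta'(\cK)\sim\sqrt{\frac{e-2}{2\pi n}}.
\]
\textup{(b)} If $\cK$ consists of all mappings of any one cycle type with $k<n$ cyclic points, then $\delta(\cK)$ and $\delta'(\cK)$ are at most $\frac12\sqrt{e/n}$.
\end{theorem}

\begin{proof}
Put $D(J)=\E|J-\E J|/(2\E J)$. By Theorem \ref{thm:pf}, the law of $[f]$ is that of $[p]$ reweighted by $\ell+1$. By Theorem \ref{thm:ppf}, the law of $[p']$ is that of $[f]$ reweighted by $\ell$. Hence
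\[
\delta(\cK)=D(\ell(p)+1),\qquad \delta'(\cK)=D(\ell(f)).
\]

Throw $n$ balls independently into $m\in\{n,n+1\}$ equally likely boxes. Let $J$ count the empty boxes and let $T$ count the throws before the first repeat, with $T=n$ if there is none. Let $J_k$ have the law of $J$ given $T=k$.

We use two facts from \cite[Theorem 5 and Lemma 1]{BBWY} about a uniform mapping with a given multiset of entries. First, its number of cyclic points is distributed as the length of its longest initial segment of distinct entries (see also \cite{SG}). Second, given $k$ cyclic points, its cycle type is that of a uniform element of $S_k$.

By the first fact, the number of cyclic points and $\ell$ have the joint law of $(T,J)$ on $\cF_n$, with $m=n$. The same holds on $\PF_n$ with $\ell+1$ and $m=n+1$. Indeed, exactly one of the $n+1$ rotations of the boxes gives a parking function (Pollak's argument \cite{FR}), and rotations preserve $(T,J)$. By the second fact, conditioning on a cycle type replaces $J$ by $J_k$. Conditioning on connectedness replaces it by the mixture $J_{T^*}$, where $\IP(T^*=k)$ is proportional to $\IP(T=k)/k$.

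For (b), $J_k$ counts how many of $m-k$ given boxes are missed by $n-k-1$ balls. Each is missed with probability $q=(1-1/m)^{n-k-1}$, where $q\geq1/e$ and $1-q\leq(m-k)/m$. These events are negatively correlated, so
\[
4D(J_k)^2\leq\frac{\Var J_k}{(\E J_k)^2}\leq\frac{1-q}{(m-k)q}\leq\frac en.
\]

For (a), $J$ is asymptotically normal with $\E J\sim n/e$ and $\Var J\sim(e-2)n/e^2$, by \cite{Wei}. Thus $\E|J-\E J|\sim\sqrt{2\Var J/\pi}$, which settles the case $\cK=\cF_n$.

To treat the connected case, we couple $J$ and $J_k$. After $\min(k+1,n)$ throws, rename the boxes so that one of the two occupied sets contains the other, and then use the same remaining throws. The sizes of these sets differ by at most one plus the number of repeats so far in the unconditioned experiment. Hence $\E|J-J_k|\leq1+(k+1)^2/n$. Since $1/k$ is decreasing, $\E(T^*)^2\leq\E T^2=O(n)$. So $\E|J-J_{T^*}|=O(1)$, and $D(J_{T^*})=D(J)+O(1/n)$.
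\end{proof}

\begin{remark}
Every limit law for the unlabelled digraph of a random mapping therefore holds for $\PF_n$ and $\PPF_n$. This includes statistics not determined by the cycles. For instance, the ranked component sizes divided by $n$ have a Poisson--Dirichlet limit with parameter $1/2$, and the Brownian bridge asymptotics of \cite{AP} apply.
\end{remark}

\subsection{Partially labelled digraphs}

A \emph{selection rule} is any function $A$ from $\cF_n$ to subsets of $[n]$. Given a random mapping $f$, take an independent uniform $\rho\in S_n$ and define $g$ by $g^\rho=f$. Then $g$ carries exactly the information in $[f]$, and $\rho(v)$ is the true label of its vertex $v$. The \emph{observation} is
\[
O_A(f)=\bigl(g,\ \rho|_{A(g)}\bigr).
\]

\begin{theorem}\label{thm:main}
Fix $c>0$. Uniformly over classes $\cK\subseteq\cF_n$ with $|\cK|\geq n^{n-c}$ and over selection rules $A$, we have $|\cK\cap\PF_n|\sim e|\cK|/n$ and
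\begin{equation}\label{eq:main}
\TV\bigl(O_A(p),O_A(f)\bigr)=\E\,\Psi\Bigl(\frac{\log n}{n}\,W_f(A(f))\Bigr)+o(1).
\end{equation}
Likewise $|\cK\cap\PPF_n|\sim|\cK|/(en)$. For any fixed sequence $a_n=o(n)$, formula \eqref{eq:main} also holds for $p'$, uniformly over rules selecting at most $a_n$ vertices of in-degree one.
\end{theorem}

\begin{corollary}
For such classes, including the connected mappings, the distance $\TV(O_A(p),O_A(f))$ tends to $0$ if and only if $W_f(A(f))\log n/n\to0$ in probability. It tends to $1$ if and only if this quantity tends to infinity in probability. In particular, it tends to $0$ if $A$ consists of all cyclic points, all vertices of in-degree one, and any $o(n/\log^3n)$ further vertices.
\end{corollary}

\begin{proof}
The function $\Psi$ is an increasing homeomorphism from $[0,\infty]$ to $[0,1]$. For the last claim, Lemma \ref{lm:typical} gives $W_f(A(f))=o(n/\log n)$ outside a negligible event.
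\end{proof}

\begin{example}
Let $\cK=\cF_n$. Revealing the labels of the roughly $n/e$ vertices of in-degree one gives limiting distance $0$. Revealing those of only $\lfloor\lambda n/\log n\rfloor$ leaves gives $\Psi(\lambda)$. The same number of vertices of in-degree three gives $\Psi(4\lambda)$.
\end{example}

\begin{remark}
Some assumption on $\cK$ is needed: the identity and the constant mappings form a class with $\delta(\cK)\to1/2$. Nor can the extra condition for $p'$ be dropped. Vertex $n$ has in-degree one with probability tending to $1/e$ in $\cF_n$, but never in $\PPF_n$.
\end{remark}

We deduce Theorem \ref{thm:main} from a statement about fixed in-degrees. Let $V$ be an $n$-element set carrying integers $x_v\geq-1$ with sum zero. Let $P$ be the uniform law on its labellings. Let $Q$ be $P$ conditioned on the first inequalities in \eqref{eq:walk} (the \emph{classical case}) or on the second (the \emph{prime case}). For $A\subseteq V$, write $P_A$ and $Q_A$ for the laws of $\rho|_A$.

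\begin{proposition}\label{pr:fixed}
Fix $K\geq1$. Suppose that, along a sequence with $n\to\infty$,
\[
b\geq n/K,\qquad W(V)\leq Kn,\qquad \max_v x_v\leq K\log n,\qquad \frac{W(A)}{W(V)}\log n\to\lambda\in[0,\infty].
\]
In the prime case, suppose also that $x_v=0$ for only $o(n)$ vertices of $A$. Then $\TV(P_A,Q_A)\to\Psi(\lambda)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lm:typical} remains valid for $g$ uniform on $\cK$, because $\cK$ has probability at least $n^{-c}$. Thus $n/(\ell+1)\to e$ and $\ell/n\to1/e$ in $L^1$. Theorems \ref{thm:pf} and \ref{thm:ppf} give the two cardinalities.

In $O_A(f)$, the mapping $g$ is uniform on $\cK$, and $\rho$ has conditional law $P$. In $O_A(p)$, the pair $(g,\rho)$ is uniform subject to $g\in\cK$ and $g^\rho\in\PF_n$. So $g$ has density proportional to $1/(\ell+1)$, and $\rho$ has conditional law $Q$. For $p'$ the density is proportional to $\ell$. Both densities tend to $1$ in $L^1$. The distance is therefore
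\[
\E\,\TV(P_{A(g)},Q_{A(g)})+o(1),
\]
with $g$ uniform on $\cK$. By compactness of $[0,\infty]$, Proposition \ref{pr:fixed} gives $\TV(P_A,Q_A)=\Psi(W(A)\log n/n)+o(1)$ uniformly over the permitted sets $A$ and the mappings described in Lemma \ref{lm:typical}.
\end{proof}

\subsection{Labellings of a fixed digraph}

It remains to prove Proposition \ref{pr:fixed}. We assign the labels in increasing order. Under $Q$, the chance that $v$ receives the next label is multiplied by about $1+x_v/H_t$, where $H_t$ is the height of the walk. The main step, Lemma \ref{lm:filter}, shows that the best estimate of $1/H_t$ from the labels on $A$ assigned so far is asymptotically deterministic.

We use the following standard tools.
\begin{itemize}
\item The mean of a sample of size $j$, drawn without replacement from values in an interval of length $a$, deviates from its expectation by at least $y$ with probability at most $2e^{-2jy^2/a^2}$. A continuous convex function of the sum has expectation at most its value for sampling with replacement \cite{Hoe}.
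\item Relative entropy obeys the chain rule, is at most the $\chi^2$-divergence, and is at least $2\TV^2$ (Pinsker's inequality).
\item Consider vector martingales on $[0,1]$, started at zero, whose jumps are uniformly $o(1)$. If their predictable covariation at each time $y$ tends in probability to $y\Sigma$, then they converge weakly to Brownian motion with covariance $\Sigma$ \cite[Theorem 7.1.4]{EK}. We also use the corresponding one-dimensional limit theorem for the terminal value.
\end{itemize}

\subsubsection*{Two reductions}
The distance $\TV(P_A,Q_A)$ increases with $A$, and one vertex changes $W(A)\log n/W(V)$ by $o(1)$. By adding or removing vertices with $x_v\neq0$, we see that it suffices to treat $0<\lambda<\infty$.

Next let $A^0=\{v\in A:x_v=0\}$. Knowing $\rho|_A$ amounts to knowing $\rho|_{A^0}$ and the ranks of the vertices of $A\setminus A^0$ within $V\setminus A^0$. Under either law, $\rho|_{A^0}$ is independent of the relative order of $V\setminus A^0$, which follows the corresponding law for that smaller set. Moreover, $\rho|_{A^0}$ is uniform, except that under $Q$ in the prime case it is conditioned to avoid $1$ and $n$. This changes its law by at most $2|A^0|/n=o(1)$.

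We may therefore delete $A^0$. At least $n/K$ vertices remain, so the hypotheses persist with a larger $K$ and the same $\lambda$. From now on, $|x_v|\geq1$ on $A$. In particular, $|A|\leq W(A)=o(n)$.

\subsubsection*{Notation}
Constants $C$ depend only on $K$, and inequalities are asserted for large $n$. Put $\kappa^2=W(V)/n\in[1/K,K]$ and $w=W(A)/n\sim\lambda\kappa^2/\log n$. For $0\leq t<n$, let
\[
R_t=\{v_{t+1},\dots,v_n\},\qquad r_t=n-t,\qquad A_t=A\cap R_t,\qquad \beta_t=|R_t\setminus A|.
\]
Let $L_t$ count the leaves in $R_t$, and let $q_t$ count the branch vertices outside $R_t$. Set $\tau_t=(t+1)r_t/n$, $m_0=\log^{10}n$, and $I=\{t:m_0\leq t\leq n-m_0\}$. Then
\begin{equation}\label{eq:tau}
\sum_{t\in I}\tau_t^{-1}\sim2\log n,\qquad \sum_{t\notin I}\tau_t^{-1}=O(\log\log n).
\end{equation}

Let $\Omega$ be the event that, for every $t\leq n-m_0$, the averages over $R_t$ of $x_v$, $x_v^2$, $x_v^2\mathbf 1_{\{v\in A\}}$, and $\mathbf 1_{\{x_v=-1\}}$ are within $\log^{-2}n$ of their averages over $V$. Hoeffding's inequality shows that $\Omega^c$ is negligible under $P$. It is also negligible under $Q$, since $Q\leq KnP$ by Theorems \ref{thm:pf} and \ref{thm:ppf}. On $\Omega$, uniformly for $t\leq n-m_0$,
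\begin{equation}\label{eq:omega}
X_t=o(r_t),\quad W(R_t)\sim\kappa^2r_t,\quad W(A_t)\sim wr_t,\quad \beta_t\sim r_t,\quad L_t\sim\ell r_t/n.
\end{equation}

Put $H_0=D_0=1$. For $1\leq t<n$, put
\[
(H_t,D_t)=
\begin{cases}
\bigl(X_t+1,\ (L_t+1)/(\ell+1)\bigr)&\text{in the classical case},\\
\bigl(X_t,\ \ell r_t/(n(n-1))\bigr)&\text{in the prime case}.
\end{cases}
\]
By Lemma \ref{lm:ballot}(a) and the proof of Theorem \ref{thm:ppf}, the density of $Q$ with respect to $P$ on $\cV_t=\sigma(v_1,\dots,v_t)$ is
\begin{equation}\label{eq:density}
\mathbf 1_{\{H_1,\dots,H_t\geq1\}}\,H_t/D_t.
\end{equation}

Let $Y_t=v_t$ if $v_t\in A$, and $Y_t=*$ otherwise. The sequence $Y$ encodes $\rho|_A$. Write $\cY_t=\sigma(Y_1,\dots,Y_t)$. Under $P$, the law $P_t$ of $Y_{t+1}$ given $\cV_t$ puts mass $1/r_t$ on each $v\in A_t$ and mass $\beta_t/r_t$ on $*$. In particular, it is $\cY_t$-measurable. Define $\eps_t$ on its support by
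\[
Q(Y_{t+1}=y\mid\cV_t)=P_t(y)(1+\eps_t(y)).
\]
For a function $\varphi$ with $P_t$-mean zero, we have
\begin{equation}\label{eq:chi}
\chi_t(\varphi):=\sum_yP_t(y)\varphi(y)^2\leq\frac{2}{\beta_t+1}\sum_{v\in A_t}\varphi(v)^2.
\end{equation}
This is clear if $\beta_t=0$. Otherwise $\varphi(*)=-\beta_t^{-1}\sum_{v\in A_t}\varphi(v)$, and Cauchy--Schwarz gives the bound with the factor $(1+|A_t|/\beta_t)/r_t=1/\beta_t$.

\begin{lemma}\label{lm:tilt}
For $v\in A_t$, we have $|\eps_t(v)|\leq C|x_v|/H_t$. If $t\in I$, then also
\[
|\eps_t(v)-x_v/H_t|\leq C|x_v|/(L_t+1).
\]
\end{lemma}

\begin{proof}
We have $\eps_{n-1}=0$. For smaller $t$, take ratios in \eqref{eq:density}, noting that $0\leq X_t\leq L_t\leq r_t$ under $Q$. In the classical case, $\eps_t(v)=x_v/H_t$ unless $v$ is a leaf, when $\eps_t(v)=-1/H_t+X_t/(H_tL_t)$. In the prime case, $\eps_0(v)=n\max(x_v,0)/\ell-1$, and
\[
\eps_t(v)=\frac{x_v}{H_t}+\frac{1+x_v/H_t}{r_t-1}\qquad(1\leq t\leq n-2).
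\]
Both bounds follow, since $|x_v|\geq1$ and $\ell\geq n/K$.
\end{proof}

\begin{lemma}\label{lm:moments}
For $0\leq t<n$ and $0<y\leq\infty$,
\begin{align}
\E_Q[H_t^{-2};\,H_t\leq y]&\leq C\tau_t^{-1}P(1\leq H_t\leq y)^{1/2},\label{eq:neg}\\
\E_QH_t&\leq C\sqrt{\tau_t}\qquad\text{if }\tau_t\geq\log^2n,\label{eq:pos}\\
\E_Q\chi_t(\eps_t)&\leq Cw/\tau_t.\label{eq:info}
\end{align}
\end{lemma}

\begin{proof}
Average \eqref{eq:density} over the orderings of $V\setminus R_t$, using Lemma \ref{lm:ballot}(b) in the classical case and Lemma \ref{lm:cycle}(b) in the prime case. In both cases, the law of $R_t$ under $Q$ has density at most
\[
\mathbf 1_{\{H_t\geq1\}}H_t^2\,\Gamma_t,\qquad\text{where}\quad\Gamma_t=\frac{Cn}{(q_t+1)(L_t+1)},
\]
with respect to its law under $P$.

Suppose that a proportion at least $1/(2K)$ of a set is marked, and that $N$ counts the marked elements of a uniform $j$-subset. Then $\E(N+1)^{-8}\leq C(j+1)^{-8}$ by Hoeffding's inequality. With Cauchy--Schwarz, this gives
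\begin{equation}\label{eq:gamma}
\E_P\Gamma_t^4\leq C\tau_t^{-4},\qquad \E_P(\beta_t+1)^{-2}\leq Cr_t^{-2}.
\end{equation}
These bounds also hold conditionally on $v\in R_t$, for any $v$, by sampling from $V\setminus\{v\}$.

Now \eqref{eq:neg} follows by Cauchy--Schwarz. For \eqref{eq:pos}, note that $X_t$ is, up to sign, the sum of a sample of size $j=\min(t,r_t)\leq2\tau_t$. Comparison with sampling with replacement gives $\E_PX_t^4\leq C(j^2+j\log^2n)\leq C\tau_t^2$. H\"older's inequality then yields $\E_QH_t\leq\E_P[|H_t|^3\Gamma_t]\leq C\sqrt{\tau_t}$.

Finally, by \eqref{eq:chi}, Lemma \ref{lm:tilt}, and the conditional form of \eqref{eq:gamma},
\[
\E_Q\chi_t(\eps_t)\leq C\sum_{v\in A}x_v^2\,\frac{r_t}{n}\,\E_P\Bigl[\frac{\Gamma_t}{\beta_t+1}\Bigm|v\in R_t\Bigr]\leq\frac{Cw}{\tau_t}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lm:filter}
Let $h_t=\E_Q[1/H_t\mid\cY_t]$ and $\gamma_t=\sqrt{2/(\pi\kappa^2\tau_t)}$. Then
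\[
\max_{t\in I}\ \tau_t\,\E_Q(h_t-\gamma_t)^2\longrightarrow0.
\]
\end{lemma}

\begin{proof}
Take any sequence $t=t(n)\in I$ and fix $M\geq2$. Put $\theta_u=nu/(n-u)$, and let $s<t$ be the largest integer with $\theta_s\leq\theta_t/M$. Then $s\geq t/M-1$. Uniformly for $s\leq u\leq t$, we have $\theta_ur_u^2/n^2\sim\tau_u$ and $\log(\theta_{u+1}/\theta_u)\sim1/\tau_u\to0$. Therefore
\begin{equation}\label{eq:block}
\theta_s\sim\theta_t/M,\qquad\sum_{u=s}^{t-1}\tau_u^{-1}\to\log M.
\end{equation}
Let $\cG=\cV_s\vee\cY_t$, let $\mathcal E$ be the event that $H_u\geq1$ for $s<u\leq t$, and put
\[
U=P(\mathcal E\mid\cG),\qquad Z_u=\frac{nX_u}{\kappa r_u\sqrt{\theta_t}},\qquad F(z)=\IP\bigl(|N(0,1-1/M)|\leq z\bigr).
\]

\emph{Step 1: the walk under $P$.}
Call a history $(v_1,\dots,v_s)$ \emph{good} if $P(\Omega^c\mid\cV_s)\leq1/n$. By Markov's inequality, the other histories are negligible under $P$, and hence under $Q$. Condition on an arbitrary good history for each $n$.

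We estimate the variance of $U$ with two copies of the walk, a device familiar from random walks in random environments \cite{BS}. Continue the history in two ways. At step $u+1$, draw a common $Y_{u+1}$ from $P_u$. If it lies in $A$, both copies take that vertex. Otherwise, each independently takes a uniform vertex outside $A$ that it has not yet used. Each copy has law $P(\,\cdot\mid\cV_s)$, and their first $t$ terms are independent and identically distributed given $\cG$.

The resulting processes $Z,Z'$ are martingales in their joint filtration, because
\[
Z_{u+1}-Z_u=a_u\Bigl(x_{v_{u+1}}+\frac{X_u}{r_u}\Bigr),\qquad a_u=\frac{n}{\kappa(r_u-1)\sqrt{\theta_t}},
\]
and $-X_u/r_u$ is the mean of $x$ over $R_u$. For $s\leq u<t$, their jumps are $O(\log n/\sqrt{\tau_t})=o(1)$.

Suppose that both copies satisfy $\Omega$, which has probability at least $1-2/n$. By \eqref{eq:omega}, the conditional variance of each increment is asymptotic to $a_u^2\kappa^2\sim(\theta_{u+1}-\theta_u)/\theta_t$. The conditional covariance of the two increments is $a_u^2\sum_yP_u(y)\varphi(y)\varphi'(y)$. Here $\varphi(y)$ is the conditional mean of $x_{v_{u+1}}+X_u/r_u$ given $Y_{u+1}=y$, and $\varphi'$ is its analogue for the second copy. Both functions have mean zero and are bounded by $2|x_v|$ at $v\in A_u$. By \eqref{eq:chi}, \eqref{eq:omega}, and Cauchy--Schwarz, the covariance is $O(wa_u^2)=o(a_u^2)$.

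On the time scale $(\theta_u-\theta_s)/(\theta_t-\theta_s)$, the processes $Z-Z_s$ and $Z'-Z_s$ thus converge to independent Brownian motions with variance $1-1/M$. The minima of these limits have continuous distributions. Hence the joint distribution function of the two minima converges uniformly, with strict or weak inequalities. If $H_s\geq1$, the reflection principle gives
\[
\E_P[U\mid\cV_s]=F(Z_s)+o(1),\qquad \E_P[U^2\mid\cV_s]=F(Z_s)^2+o(1).
\]
The histories were arbitrary, so
\begin{equation}\label{eq:quenched}
\E_P[(U-F(Z_s))^2\mid\cV_s]\to0
\end{equation}
uniformly over good histories with $H_s\geq1$.

The normal limit of $Z_t-Z_s$ also gives $P(1\leq H_t\leq y\sqrt{\tau_t})\leq Cy+o(1)$ for each fixed $y>0$. By \eqref{eq:neg}, it follows that
\begin{equation}\label{eq:ui}
\tau_t/H_t^2\text{ is uniformly integrable under }Q.
\end{equation}

\emph{Step 2: passing to $Q$.}
Let $P'$ be the law that follows $Q$ until time $s$ and then orders the remaining vertices uniformly. Let $\Delta$ be the density of $Q$ with respect to $P'$ on $\cG$. By the chain rule, Jensen's inequality, \eqref{eq:info}, and \eqref{eq:block},
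\[
\E_Q\log\Delta\leq\sum_{u=s}^{t-1}\E_Q\chi_u\bigl(\E_Q[\eps_u\mid\cV_s\vee\cY_u]\bigr)\leq\sum_{u=s}^{t-1}\frac{Cw}{\tau_u}\longrightarrow0.
\]
So the total variation distance between $Q$ and $P'$ on $\cG$ tends to zero. With \eqref{eq:quenched}, this shows that $\Delta\to1$ and $U-F(Z_s)\to0$ in $Q$-probability.

By \eqref{eq:density}, the density of $Q$ with respect to $P'$ on $\cV_t$ is $\mathbf 1_{\mathcal E}H_tD_s/(H_sD_t)$. Bayes' formula therefore gives
\begin{equation}\label{eq:bayes}
\E_Q[D_t/H_t\mid\cG]=\frac{D_s}{H_s}\cdot\frac{U}{\Delta}.
\end{equation}
On $\Omega$ we have $D_u\sim c_nr_u$ for $u\in\{s,t\}$, where $c_n=1/n$ in the classical case and $c_n=\ell/(n(n-1))$ in the prime case. Put
\[
\nu_u=\frac{\kappa\sqrt{\theta_t}}{nc_n}\cdot\frac{D_u}{H_u},\qquad z=\frac{nH_s}{\kappa r_s\sqrt{\theta_t}}\sim\frac{H_s}{\kappa\sqrt{M\tau_s}}.
\]
Then $z=Z_s+o(1)$, and on $\Omega$ we have $\nu_t\sim\kappa\sqrt{\tau_t}/H_t$ and $\nu_s\sim1/z$. By \eqref{eq:neg} and \eqref{eq:pos}, $\E_Qz^{-2}\leq CM$ and $\E_Qz\leq C/\sqrt M$. In particular $1/z$ is tight, and \eqref{eq:bayes} yields
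\[
\E_Q[\nu_t\mid\cG]-F(z)/z\longrightarrow0\quad\text{in $Q$-probability}.
\]

\emph{Step 3: letting $M$ grow.}
Both $\nu_t$ and $\kappa\sqrt{\tau_t}/H_t$ are bounded by a power of $n$, and $\Omega^c$ is negligible. By \eqref{eq:ui}, their difference therefore tends to zero in $L^1(Q)$. The function $F(z)/z$ is bounded, so \eqref{eq:ui} also upgrades the last display to convergence in $L^1(Q)$. Since $|F(z)/z-\sqrt{2/\pi}|\leq C(z+1/M)$, we obtain
\[
\limsup_{n\to\infty}\E_Q\Bigl|\E_Q[\kappa\sqrt{\tau_t}/H_t\mid\cG]-\sqrt{2/\pi}\Bigr|\leq\frac{C}{\sqrt M}.
\]
By Jensen's inequality, the same bound holds with $\cY_t$ in place of $\cG$. The left side then does not depend on $M$. Thus $\kappa\sqrt{\tau_t}\,h_t\to\sqrt{2/\pi}$ in $L^1(Q)$. The squares are uniformly integrable by \eqref{eq:ui} and Jensen's inequality, so the convergence holds in $L^2(Q)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:fixed}]
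Put $x_*=0$ and $\bar x_t=x(A_t)/r_t$. Define $\alpha_t(y)=\gamma_t(x_y-\bar x_t)$ for $t\in I$, and $\alpha_t=0$ otherwise. These functions have $P_t$-mean zero and are uniformly $O(\log^{-4}n)$. Let $\widetilde Q$ be the law of $Y$ with transition probabilities $P_t(y)(1+\alpha_t(y))$.

Under $Q$, the transition probabilities of $Y$ are $P_t(y)(1+\hat\eps_t(y))$, where $\hat\eps_t=\E_Q[\eps_t\mid\cY_t]$. As $1+\alpha_t\geq1/2$, Pinsker's inequality and the chain rule give
\begin{equation}\label{eq:approx}
\TV(Q_A,\widetilde Q)^2\leq\sum_{t=0}^{n-1}\E_Q\chi_t(\hat\eps_t-\alpha_t).
\end{equation}
The terms with $t\notin I$ contribute $O(w\log\log n)=o(1)$, by Jensen's inequality, \eqref{eq:info}, and \eqref{eq:tau}. For $t\in I$ and $v\in A_t$, Lemma \ref{lm:tilt} gives
\[
|\hat\eps_t(v)-\alpha_t(v)|\leq|x_v|\Bigl(|h_t-\gamma_t|+C\,\E_Q[(L_t+1)^{-1}\mid\cY_t]+\gamma_t|\bar x_t|\Bigr).
\]
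On $\Omega$, both $W(A_t)/(\beta_t+1)$ and $|\bar x_t|\leq W(A_t)/r_t$ are $O(w)$. Moreover, $\E_Q(L_t+1)^{-2}=O(r_t^{-2})=o(1/\tau_t)$. On the negligible event $\Omega^c$, all these quantities are bounded by a power of $n$. Thus \eqref{eq:chi} and Lemma \ref{lm:filter} show that the terms of \eqref{eq:approx} with $t\in I$ are uniformly $o(w/\tau_t)$. Their sum is $o(w\log n)=o(1)$. Hence $\TV(Q_A,\widetilde Q)\to0$.

We finish with the usual Gaussian likelihood computation, as in \cite{Kor}. The density of $\widetilde Q$ with respect to $P_A$ is $\Lambda=\prod_{t\in I}(1+\xi_t)$, where $\xi_t=\alpha_t(Y_{t+1})$. Under $P$, the $\xi_t$ are martingale differences that are uniformly $o(1)$. On $\Omega$, their conditional variances sum to
\[
\sum_{t\in I}\gamma_t^2\Bigl(\frac{W(A_t)}{r_t}-\bar x_t^2\Bigr)\sim\frac{2w}{\pi\kappa^2}\cdot2\log n\longrightarrow\frac{4\lambda}{\pi}=:\sigma^2.
\]
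The sum of the conditional variances differs from $\sum_t\xi_t^2$ by a martingale with variance at most $\sum_t\E_P\xi_t^4=o(1)$. Consequently $\sum_t\xi_t^2\to\sigma^2$ in probability, while $\sum_t\xi_t$ converges in law to $N(0,\sigma^2)$. Taylor expansion shows that $\log\Lambda$ converges in law to $N(-\sigma^2/2,\sigma^2)$. Therefore
\[
\TV(\widetilde Q,P_A)=\E_P(1-\Lambda)_+\longrightarrow\IP\bigl(|N(0,1)|\leq\sigma/2\bigr)=\Psi(\lambda).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} D. Aldous and J. Pitman, Brownian bridge asymptotics for random mappings, \emph{Random Structures Algorithms} 5 (1994), 487--512.

\bibitem{Bel} E. Bellin, Asymptotic behaviour of the first positions of uniform parking functions, \emph{J. Appl. Probab.} 60 (2023).

\bibitem{BS} E. Bolthausen and A.-S. Sznitman, On the static and dynamic points of view for certain random walks in random environment, \emph{Methods Appl. Anal.} 9 (2002).

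\bibitem{BBWY} C. Buchanan, F. Burghart, S. Wagner, and M. Yin, On cycles in multiset permutations, parking functions, and related structures, \emph{AofA 2026}, LIPIcs 381, article 16. Statement numbers refer to arXiv:2606.19500.

\bibitem{DH} P. Diaconis and A. Hicks, Probabilizing parking functions, \emph{Adv. in Appl. Math.} 89 (2017), 125--155.

\bibitem{DM} A. Dvoretzky and T. Motzkin, A problem of arrangements, \emph{Duke Math. J.} 14 (1947), 305--313.

\bibitem{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{FR} D. Foata and J. Riordan, Mappings of acyclic and parking functions, \emph{Aequationes Math.} 10 (1974), 10--22.

\bibitem{Hoe} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{Katz} L. Katz, Probability of indecomposability of a random mapping function, \emph{Ann. Math. Statist.} 26 (1955), 512--517.

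\bibitem{Kor} I. Kortchemski, A total variation threshold for the first coordinates of uniform parking functions via Lorentzian polynomials, arXiv:2610.40082.

\bibitem{Kre} G. Kreweras, Sur les partitions non crois\'ees d'un cycle, \emph{Discrete Math.} 1 (1972), 333--350.

\bibitem{McD} C. McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics}, Cambridge University Press, 1989, 148--188.

\bibitem{Pag} J. E. Paguyo, Cycle structure of random parking functions, arXiv:2202.08829.

\bibitem{PY} J. E. Paguyo and M. Yin, Limit distributions for cycles of random parking functions, arXiv:2502.07110.

\bibitem{Ren} A. R\'enyi, On connected graphs I, \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 4 (1959), 385--388.

\bibitem{RY} M. Rubey and M. Yin, Fixed points and cycles of parking functions, arXiv:2403.17110.

\bibitem{SG} E. Schulte-Geers, On (multi)-collision times, arXiv:1402.5547.

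\bibitem{Wei} I. Weiss, Limiting distributions in some occupancy problems, \emph{Ann. Math. Statist.} 29 (1958), 878--884.

\end{thebibliography}

\end{document}
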